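\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Attractors and memory lifetimes in the\\ spherical Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all attractors and all exponentially long relaxation times of the
spherical Hopfield network with quartic coupling $u$, storing $p=\alpha N$
gaussian or binary patterns. With probability tending to one, the energy has
exactly $2p+2$ local minima for $\alpha<4u^2/27$ and exactly two above this load.
Hence there is a single pair of spurious states. The saddles of any fixed index
are counted exactly as well. At positive temperature the Langevin dynamics has
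exactly $2p$ exponentially slow modes in the retrieval region and none outside it.
We obtain their exponents, and with them the lifetime of the memories. The
derivations are rigorous and assume nothing about the number of condensed patterns.
\end{abstract}

\section{Introduction}

Spherical spins \cite{BK,KTJ} often give access to questions that are out of reach
for Ising spins. Two examples are the number of minima of a random energy and the
time needed to move between them. For spherical spin glasses one knows, for
instance, that a strong enough field leaves a single minimum \cite{FL,BCNS}, and
that free energy barriers make the dynamics exponentially slow \cite{GJ}.

For an associative memory these two questions concern its function: which
attractors does it have besides the stored patterns, and how long does it keep a
retrieved pattern? In the standard Hopfield model \cite{H82}, minima near the
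patterns exist at small extensive load \cite{Ne}, and the free energy has recently
been found at all loads and temperatures \cite{Ali}. But there are also many stable
mixtures \cite{AGS,Gay}, and the mean number of metastable states is exponentially
large \cite{Gar}. The slow modes of the dynamics have been analysed for finitely
many patterns \cite{BM,Sh}.

Boll\'e, Nieuwenhuizen, P\'erez Castillo and Verbeiren \cite{BNPV} introduced a
spherical version in which a quartic term, of strength $u$, makes retrieval
possible. Using replicas and assuming one condensed pattern, they found the phase
diagram, with critical capacity $4/27$ for $u=1$. They also derived dynamical
equations for times that stay finite as $N\to\infty$. Related higher-order models
are treated by replicas in \cite{OT}. Such calculations describe one retrieval
state at a time. They neither enumerate the attractors nor reach the times on
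which a memory is lost. For purely quartic energies, rigorous classifications of
the minima have been obtained on part of the sphere \cite{GM,Qu}.

In this work we classify the minima of the model of \cite{BNPV} on the whole
sphere, up to the critical capacity and beyond. For $\alpha<4u^2/27$ there are
exactly $2p+2$ of them: one for each pattern and its negative, and one spin-glass
pair. For $\alpha>4u^2/27$ only that pair is left. This is the case of index zero
of an exact count of critical points, Theorem~\ref{th1}.

Next, we consider the Langevin dynamics at any positive temperature and load. Its
generator has exactly $2p$ exponentially small nonzero eigenvalues inside the
retrieval region of \cite{BNPV}, and none outside. Theorem~\ref{th2} gives all
their exponents. At small load and low temperature the lifetime of a memory is set
by a two-pattern saddle, which the one-pattern ansatz cannot see. To our knowledge,
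neither classification has been obtained before for a Hebbian network at extensive
load.

Section 2 defines the model and collects the random matrix results that we use.
The critical points are counted in section 3, and the slow modes are found in
section 4. Section 5 contains the conclusions.

\section{The spherical Hopfield model}

Fix $\alpha,u>0$ and let $p=\lfloor\alpha N\rfloor$. The $\xi_i^\mu$ are
independent, and are either all standard gaussian, as in \cite{BNPV}, or all
uniform on $\{\pm1\}$. On the sphere $\sum_i\sigma_i^2=N$ the Hamiltonian is
\begin{equation}
\mathcal H=-\frac12\sum_{i\ne j}J_{ij}\sigma_i\sigma_j-\frac{uN}4\sum_{\mu=1}^p m_\mu^4,
\qquad J_{ij}=\frac1N\sum_\mu\xi_i^\mu\xi_j^\mu,\qquad
m_\mu=\frac1N\sum_i\xi_i^\mu\sigma_i .
\end{equation}
Put $x=\sigma/\sqrt N$ and $A_{\mu i}=\xi_i^\mu/\sqrt N$, so that $|x|=1$, $m=Ax$
and $J=A^\top A$. Up to an additive constant, $-\mathcal H/N$ equals
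\begin{equation}
F(x)=\frac12x^\top(J-D)x+\frac u4\sum_\mu m_\mu^4,\qquad
D=\diag\big(J_{ii}-N^{-1}\tr J\big).
\end{equation}
For binary patterns $D=0$. We write $|\cdot|$ for Euclidean and operator norms, and
take powers of $m$ componentwise. Constants $C,c>0$ depend only on $\alpha$, $u$,
the temperature and the index under consideration. All $o(1)$ terms are uniform in
the pattern labels.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $J$. Let $\rho$ be the
Marchenko--Pastur law of mean $\alpha$, with edges $\lambda_\pm=(1\pm\sqrt\alpha)^2$,
and define
\begin{equation}
G(z)=(z-J)^{-1},\qquad R(z)=AG(z)A^\top,\qquad
r(z)=\frac1\alpha\int\frac{t\,\rho(dt)}{z-t}.
\end{equation}
The measure $t\rho(dt)/\alpha$ is the semicircle law on $[\lambda_-,\lambda_+]$.
Hence $|r|\le\alpha^{-1/2}$ and
\begin{equation}\label{imr}
|\im r(\lambda+i\eta)|\le C\sqrt{\eta+(\lambda_+-\lambda)_+}\,,\qquad
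\lim_{\eta\downarrow0}\eta^{-1}|\im r(\lambda_++i\eta)|=\infty .
\end{equation}
We parametrize real $\lambda>\lambda_+$ by $y>\sqrt\alpha$ through
$\lambda(y)=(1+y)(1+\alpha/y)$. Then
\begin{equation}\label{par}
r=\frac1y,\qquad r'=-\frac1{y^2-\alpha},\qquad r''=\frac{2y^3}{(y^2-\alpha)^3},
\qquad\int\frac{\rho(dt)}{\lambda-t}=\frac1{1+y},
\end{equation}
where the primes denote derivatives in $\lambda$. We use three known facts. The
first two hold almost surely for all large $N$.

\begin{itemize}
\item[(A)] The spectral distribution of $J$ tends to $\rho$, and all eigenvalues
are within $o(1)$ of the support of $\rho$. For fixed $k$,
$|\lambda_k-\lambda_+|\le N^{-1/2}$. Moreover $|D|\le N^{-0.49}$ and
\[
a_k:=\lambda_1-\lambda_k+N^{-2/3}\ge N^{-0.01}(k/N)^{2/3},\qquad 1\le k\le N .
\]
\item[(B)] For all $z=\lambda+i\eta$ with $\lambda$ in a fixed compact subset of
$(0,\infty)$ and $N^{-1/2}\le\eta\le1$,
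\[
e(z):=\max_{\mu,\nu}|R_{\mu\nu}(z)-r(z)\delta_{\mu\nu}|\le N^{0.01}(N\eta)^{-1/2}.
\]
By Vitali's theorem, the entries of $R-r$ and of its derivatives then tend to zero
uniformly on compact subsets of $(\lambda_+,\infty)$.
\item[(C)] For fixed $k$, $N^{2/3}(\lambda_k-\lambda_{k+1})$ converges in law to an
almost surely positive random variable \cite{edge}.
\end{itemize}

Fact (B) is the local Marchenko--Pastur law \cite[Theorem 2.4 and Remark 2.6]{BEKYY},
since $R=-1+z(z-AA^\top)^{-1}$. The eigenvalue bounds in (A) follow from rigidity
\cite[Theorem 2.10]{BEKYY}. At the upper edge this says that, for any $\eps>0$ and
$k\le\min(N,p)/2$, $\lambda_k$ is within $N^{\eps-2/3}k^{-1/3}$ of the corresponding
quantile of $\rho$, whose distance from $\lambda_+$ is of order $(k/N)^{2/3}$. The
bound on $D$ is the usual $\chi^2$ tail estimate.

\section{Energy landscape and retrieval properties}

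A critical point on the sphere satisfies, for some multiplier $\lambda\le C$,
\begin{equation}\label{crit}
\lambda x=(J-D)x+uA^\top m^3 .
\end{equation}
The Hessian of $-F$ at this point is the restriction to $x^\perp$ of
\begin{equation}
Q=\lambda-J+D-3uA^\top\diag(m^2)A .
\end{equation}
The number of its negative eigenvalues is the \emph{index}. We fix $j\ge0$ and look
for all critical points of index $j$. The eigenvalues of $J-D$ are denoted by
$\ell_1\ge\ell_2\ge\cdots$ and its unit eigenvectors by $v_1,v_2,\dots$

\paragraph{A gap in the overlaps.}
Since $Q\le\lambda-J+D$, index $j$ forces
\begin{equation}\label{lamlow}
\lambda\ge\ell_{j+2}\ge\lambda_+-2N^{-0.49}.
\end{equation}
The multiplier may still lie inside the spectrum, so we invert \eqref{crit} at
$z=\lambda+i\eta$:
\begin{equation}\label{inv}
x=uG(z)A^\top m^3+G(z)(i\eta-D)x .
\end{equation}
Now multiply by $A$ and let $M=\max_\mu|m_\mu|$. Row $\mu$ of $AG$ has squared norm
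$|\im R_{\mu\mu}|/\eta$, and $\sum_\nu|m_\nu|^3\le|J|M$. Therefore
\[
|m_\mu-ur(z)m_\mu^3|\le Ce(z)M+(\eta+|D|)\big(|\im R_{\mu\mu}(z)|/\eta\big)^{1/2}.
\]
Take $\eta=N^{-1/2}$. By (B), \eqref{imr} and \eqref{lamlow}, both $e(z)$ and
$|\im R_{\mu\mu}|$ are at most $CN^{-0.24}$, so
\begin{equation}\label{dich}
M\le u\alpha^{-1/2}M^3+CN^{-0.24}M+CN^{-0.36}.
\end{equation}
Only two cases remain. Either $uM^2\ge\sqrt\alpha/2$, and we call the point
\emph{condensed}, or $M<\theta:=N^{-0.35}$, and we call it \emph{diffuse}.
Approximate cubic equations for single overlaps were used in \cite{Qu} for a purely
quartic energy. Here the local law takes the place of incoherence of the patterns,
and it remains usable at the spectral edge.

\paragraph{Location of the condensed points.}
We first show that $\lambda$ stays away from the edge. By \eqref{inv},
$uGA^\top m^3=G(\lambda-J)x+GDx$. For fixed $\eta$ and large $N$ the right side has
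norm at most $2$. The squared norm of the left side is
\[
-\frac{u^2}{\eta}(m^3)^\top(\im R)\,m^3\ge\frac{u^2}\eta\big(|\im r|\,M^6-Ce(z)\big).
\]
Thus $|\im r(\lambda+i\eta)|/\eta\le C_1$ for large $N$, with $C_1$ independent of
$\eta$. By \eqref{imr} we can fix $\eta$ so that this inequality fails in a
neighbourhood of $\lambda_+$. With \eqref{lamlow} this gives $\lambda\ge\lambda_++c$.

We may now put $\eta=0$ in \eqref{inv} and write $\lambda=\lambda(y)$. By (B),
$m_\mu(1-um_\mu^2/y)=o(1)$ for all $\mu$. So there is a set $I$ of $k$ patterns,
$1\le k\le C$, with $m_\mu=\pm\sqrt{y/u}+o(1)$ on $I$ and $m_\mu=o(1)$ elsewhere.
Since $|m|\le C$, also $\sum_{\nu\notin I}|m_\nu|^3=o(1)$. The spherical constraint
becomes
\[
1=-u^2(m^3)^\top R'(\lambda)\,m^3+o(1)=\frac{ky^3}{u(y^2-\alpha)}+o(1).
\]
Hence $y$ is within $o(1)$ of a root of
\begin{equation}\label{zeroT}
u\Big(1-\frac\alpha{y^2}\Big)=ky .
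\end{equation}
Put $\alpha_k=4u^2/(27k^2)$. There is no positive root for $\alpha>\alpha_k$. For
$\alpha<\alpha_k$ there are two, with $\sqrt\alpha<y_k^-<\sqrt{3\alpha}<y_k^+$.
Given $I$, a root $y$ and $k$ signs, let $m^*$ equal $\pm\sqrt{y/u}$ on $I$ and zero
elsewhere, and set
\begin{equation}\label{cand}
x^*=y\,G(\lambda(y))A^\top m^*,\qquad |ym^*|^2=y^2-\alpha .
\end{equation}
We have shown that every condensed pair $(x,\lambda)$ of index $j$ is within $o(1)$
of one of these candidates $(x^*,\lambda(y))$.

\paragraph{Index, existence and uniqueness of the condensed points.}
By (B), $|x^*|=1+o(1)$ and $Ax^*=m^*+o(1)$ in the maximum norm. At distance $o(1)$
from a candidate we therefore have $Q=G^{-1}-3yA_I^\top A_I+o(1)$, where $A_I$
consists of the rows in $I$. Since $A_IGA_I^\top=1/y+o(1)$, the matrix
$G^{1/2}QG^{1/2}$ has $k$ eigenvalues $-2+o(1)$, and all others are $1+o(1)$. So $Q$
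has $k$ negative eigenvalues and its restriction to $x^\perp$ has $k-1$ or $k$. Only
$k=j$ and $k=j+1$ can contribute, and we assume $\alpha\ne\alpha_k$ for these $k$.

The Woodbury identity gives $Q^{-1}=G-\frac{3y}2GA_I^\top A_IG+o(1)$. With
\eqref{par} and \eqref{cand},
\begin{equation}\label{schur}
x^\top Q^{-1}x=(y^2-\alpha)\Big(\frac{r''}2-\frac{3y}2r'^2\Big)+o(1)
=\frac{y(3\alpha-y^2)}{2(y^2-\alpha)^2}+o(1),
\end{equation}
which is bounded away from zero. The splitting
$\mathbb R^N=x^\perp\oplus\mathbb R\,Q^{-1}x$ is $Q$-orthogonal, and \eqref{schur} is
the value of the form $Q$ on $Q^{-1}x$. The Hessian is therefore nondegenerate, with
index $k-1$ for $y=y_k^+$ and index $k$ for $y=y_k^-$.

Finally, consider the map $(x,\lambda)\mapsto(\lambda x-\nabla F(x),(|x|^2-1)/2)$ on
$\mathbb R^{N+1}$. At a candidate its value is $o(1)$. Its derivative there,
$\left(\begin{smallmatrix}Q&x\\x^\top&0\end{smallmatrix}\right)$, has a bounded
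inverse by \eqref{schur}. The derivative is Lipschitz on bounded sets, uniformly in
$N$, because the third derivative of $F$ has norm at most $6u|A|^4|x|$. By the
Newton--Kantorovich theorem the map has exactly one zero within a fixed distance $c$
of the candidate, and this zero is at distance $o(1)$. Different candidates have
different limiting overlaps. Each root of \eqref{zeroT} thus gives exactly
$2^k\binom pk$ critical points.

\paragraph{Level spacings.}
For the diffuse points we need that, with probability tending to one,
\begin{equation}\label{gaps}
\ell_i-\ell_{i+1}\ge g:=N^{-0.67},\qquad i\le j+2 .
\end{equation}
For binary patterns this follows from (C). For gaussian patterns $|D|$ is much larger
than $g$, so an argument is needed.

Write $J=O\diag(\lambda_k)O^\top$, with $O$ Haar orthogonal and independent of the
eigenvalues, and condition on the eigenvalues. With $\bar\lambda=\tr J/N$ we have
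$D_{ii}=\sum_n(\lambda_n-\bar\lambda)O_{in}^2$. Concentration on the sphere gives
$\mathbb E|D|^2\le C\ln N/N$. The matrix element
$\widehat D_{kl}=\sum_iD_{ii}O_{ik}O_{il}$ has mean
$2\delta_{kl}(\lambda_k-\bar\lambda)/(N+2)$. Its gradient in $O$ has squared norm at
most $8\lambda_1^2\sum_iO_{ik}^2O_{il}^2+8|D|^2$, whose mean is at most $C\ln N/N$.
Changing the sign of a row of $O$ leaves $\widehat D_{kl}$ unchanged. So we can use
the Poincar\'e inequality $\Var f\le CN^{-1}\mathbb E|\nabla f|^2$ on $SO(N)$
\cite[section 4.4]{AGZ}, and obtain
\[
\mathbb E\widehat D_{kl}^2\le CN^{-2}\ln N .
\]
Let $Y_{kl}=\widehat D_{kl}/\sqrt{a_ka_l}$. By (A), the block $k,l>\sqrt N$ of $Y$
has norm at most $|D|N^{0.01+1/3}=o(1)$. The squares of the other entries have an
expected sum of at most
\[
CN^{-2}\ln N\sum_{k\le\sqrt N}a_k^{-1}\sum_{l\le N}a_l^{-1}\le CN^{0.02-1/6}\ln N .
\]
Hence $|Y|\to0$ in probability. As quadratic forms,
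$\pm D\le|Y|(\lambda_1+N^{-2/3}-J)$. For $|Y|<1$ the min-max principle then gives
$|\ell_k-\lambda_k|\le|Y|a_k$. By (C) this is $o(N^{-2/3})$ in probability for fixed
$k$, and \eqref{gaps} follows.

\paragraph{The diffuse points.}
Define $V$ by $V(0)=V'(0)=0$ and $V''(t)=3\min(t^2,\theta^2)$. Let $\widetilde F$ be
$F$ with the quartic term replaced by $W(x)=u\sum_\mu V(m_\mu)$. The function $V$ is
convex and $|V'(t)|\le\min(|t|^3,3\theta^2|t|)$. So the derivation of \eqref{dich}
applies to $\widetilde F$, with $M^3$ replaced by $3\theta^2M$. Every index $j$
critical point of $\widetilde F$ therefore has $M<\theta$. As $F=\widetilde F$ on the
open set $M<\theta$, these are exactly the diffuse index $j$ points of $F$.

On the unit ball, the gradient and the Hessian of $W$ have norm at most
$C\theta^2=CN^{-0.7}=o(g)$. At a critical point of index $j$ we have
$(\lambda-J+D)x=\nabla W$ and $\lambda\ge\ell_{j+2}$. By \eqref{gaps}, it follows
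that $\lambda=\ell_i+o(g)$ and $x=\pm v_i+o(1)$ for some $i\le j+2$. In the chart
$x(w)=\pm\sqrt{1-|w|^2}\,v_i+w$, with $w\perp v_i$ and $|w|\le1/2$,
\[
\widetilde F=\tfrac12\ell_i-\tfrac12w^\top(\ell_i-J+D)w+W(x(w)).
\]
The critical points are the fixed points of
$w\mapsto(\ell_i-J+D)^{-1}\nabla_wW(x(w))$. This map and its derivative are $o(1)$,
so there is exactly one. Its Hessian is $\ell_i-J+D+o(g)$ on $v_i^\perp$, which is
nondegenerate of index $i-1$. Hence there are exactly two diffuse points of index
$j$, close to $\pm v_{j+1}$. This completes the proof of our first result.

\begin{theorem}\label{th1}
Let $\alpha_k=4u^2/(27k^2)$. Fix $j\ge0$ and assume $\alpha\ne\alpha_{j+1}$ and, if
$j\ge1$, $\alpha\ne\alpha_j$. With probability tending to one, $\mathcal H$ has
exactly
\begin{equation}
2+2^{j+1}\binom p{j+1}\mathbf 1_{\{\alpha<\alpha_{j+1}\}}
+2^j\binom pj\mathbf 1_{\{j\ge1,\ \alpha<\alpha_j\}}
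\end{equation}
critical points of index $j$, all nondegenerate. In particular it has exactly $2p+2$
local minima for $\alpha<4u^2/27$, and exactly two for $\alpha>4u^2/27$. Two minima
are within $o(1)$ of $\pm v_1$ and have all overlaps below $N^{-0.35}$ in modulus.
The others, one for each pattern and sign, have overlap $\pm(y_1^+/u)^{1/2}+o(1)$
with that pattern and $o(1)$ with all the rest.
\end{theorem}

The theorem also describes the noiseless dynamics. Since $F$ is analytic, every
trajectory of the gradient flow converges, by the \L ojasiewicz inequality. The
initial states attracted to critical points with an unstable direction form a null
set, by the centre-stable manifold theorem (see \cite{Lee}). So almost every initial
state flows to one of the listed minima.

In contrast with the standard Hopfield model, no mixture of patterns is stable, and
the spin-glass attractors reduce to one pair. The capacity found in \cite{BNPV} for
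one pattern is the load at which all $p$ patterns disappear together.

\section{Long-time dynamics}

Let $T=1/\beta>0$. The Langevin dynamics of \cite{BNPV}, with the spherical
constraint imposed exactly, has generator
\begin{equation}
\mathcal L=\frac TN\nabla^2+\nabla F\cdot\nabla ,
\end{equation}
where derivatives are now taken on the unit sphere. It is reversible for the Gibbs
measure $\pi\propto e^{\beta NF}dx$, with $dx$ the uniform probability measure. Let
$0=\gamma_0<\gamma_1\le\gamma_2\le\cdots$ be the eigenvalues of $-\mathcal L$. They
are the min-max values of the Rayleigh quotient $(T/N)\pi(|\nabla f|^2)/\pi(f^2)$.
We want the limits of
\[
E_n=-N^{-1}\ln\gamma_n .
\]
Only (A) and (B) are used in this section, so all limits hold almost surely.

\paragraph{Saddle-point equations.}
For $y\ge\sqrt\alpha$ define
\begin{align}
S(y)&=\Big(1-\frac\alpha{y^2}\Big)\Big(1-\frac T{1+y}\Big),\\
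b(y)&=\frac\beta2\lambda(y)-\frac{1+\ln\beta}2
-\frac12\Big[\ln(1+y)-\alpha\ln\Big(1+\frac1y\Big)+\frac\alpha y\Big].
\end{align}
The square bracket equals $\int\ln(\lambda(y)-t)\rho(dt)$, as one sees by
differentiating, using \eqref{par}, and comparing at $y\to\infty$. We have
$b'=\beta S/2$. With $y_0=\max(\sqrt\alpha,T-1)$, the function $S$ increases from $0$
to $1$ on $[y_0,\infty)$. The extension of \eqref{zeroT} to $T>0$ is
\begin{equation}\label{finT}
uS(y)=ky,\qquad y>y_0 .
\end{equation}
With $\kappa=k/u$, its solutions are roots of
\[
-\kappa y^4+(1-\kappa)y^3+(1-T)y^2-\alpha y-\alpha(1-T).
\]
By Descartes' rule there are at most two positive roots for $T\le1$, counted with
multiplicity. For $T>1$ there are at most three, and one of them lies in
$(0,\min(\sqrt\alpha,T-1))$, where the polynomial changes sign. Put
\begin{equation}
\Theta=\max_{y>y_0}\,uS(y)/y .
\end{equation}
For $k\ge\Theta$ we have $uS\le ky$ throughout. For $k<\Theta$, equation
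\eqref{finT} has exactly two solutions $y_k^-<y_k^+$, and $uS>ky$ precisely between
them. We set
\begin{equation}
s_k^\pm=\frac{ky_k^\pm}u,\qquad
\Phi_k^\pm=b(y_k^\pm)-\frac{\beta k(y_k^\pm)^2}{4u},\qquad\Phi_0=b(y_0),
\end{equation}
with $\Phi_k^\pm=-\infty$ for $k\ge\Theta$. For $k=1$, the substitution $y=um^2$,
$\beta(1-q)=1/(1+y)$ turns \eqref{finT} into the retrieval equations of \cite{BNPV}.
So $\Theta>1$ is the retrieval region of that paper, bounded by its line $T_R$. In
this region we define
\begin{equation}\label{barriers}
\Phi^\dagger=\max(\Phi_1^-,\Phi_2^+),\qquad\Delta=\Phi_1^+-\Phi^\dagger,\qquad
\Delta_0=\min(\Phi_0,\Phi_1^+)-\Phi_1^- .
\end{equation}

\paragraph{The quadratic model in a field.}
Let $h\in\mathbb R^p$ be bounded, with a bounded number of nonzero entries. Uniformly
in such $h$,
\begin{equation}\label{field}
\frac1N\ln\int e^{\beta N(x^\top Jx/2+h\cdot m)}dx\longrightarrow\varphi(|h|),\qquad
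\varphi(\tau)=\min_{y\ge\sqrt\alpha}\Big[b(y)+\frac{\beta\tau^2}{2y}\Big].
\end{equation}
This is the classical spherical calculation \cite{BK,KTJ}, and can be justified as
follows. For $\tau=|h|>0$ the minimizer solves $y\sqrt{S(y)}=\tau$, with $y>y_0$. At
$\lambda=\lambda(y)$, consider the gaussian weight
$\exp\beta N[-x^\top(\lambda-J)x/2+h\cdot Ax]$ on $\mathbb R^N$. Its integral is
\[
(2\pi/\beta N)^{N/2}\det(\lambda-J)^{-1/2}\,e^{\beta Nh^\top R(\lambda)h/2}.
\]
Under this weight $|x|^2$ has variance $O(1/N)$. By (A), (B) and \eqref{par}, its mean
tends to $T/(1+y)+\tau^2/(y^2-\alpha)=1$. So a shell of width $o(1)$ around the unit
sphere carries most of the integral. There the exponent is $CN$-Lipschitz, and the
sphere has area $(2\pi e/N)^{N/2}e^{o(N)}$. This gives \eqref{field} for $\tau>0$.
The case $\tau=0$ and the uniformity follow because the left side is uniformly
Lipschitz in $h$.

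Since $\varphi'(\tau)=\beta\sqrt{S(y)}$ vanishes at $\tau=0$, the function
$\varphi(|h|)$ is differentiable everywhere. The G\"artner--Ellis theorem \cite{DZ}
therefore applies to $m_I=(m_\mu)_{\mu\in I}$, for every sequence of sets $I$ of
fixed size. Under the weight $e^{\beta Nx^\top Jx/2}dx$, these overlaps obey the large
deviation upper and lower bounds with exponent $N\psi(|m_I|^2)$, uniformly in $I$,
where
\begin{equation}\label{psi}
\psi(s)=\inf_{\tau\ge0}\big[\varphi(\tau)-\beta\tau\sqrt s\big]
=\inf_{y\ge\sqrt\alpha}\big[b(y)-\beta ys/2\big].
\end{equation}
We have $\psi(0)=\Phi_0$, and $\psi=-\infty$ for $s\ge1$. For $s=S(y)<1$ with
$y\ge y_0$, $\psi'(s)=-\beta y/2<0$. The function
$\Psi_k(s)=\psi(s)+\beta us^2/(4k)$ thus has a derivative with the sign of $uS-ky$,
and $\Psi_k(s_k^\pm)=\Phi_k^\pm$.

\paragraph{Construction of slow modes.}
Suppose $\Theta>1$. Fix a small $\eps>0$ and let $K=\lceil1/\eps\rceil$. Constants
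$C$ do not depend on $\eps$, which is sent to zero after $N\to\infty$. As in the
static analysis of \cite{Ali}, we keep track of boundedly many large overlaps. Let
$\bar m\in\mathbb R^K$ list the $K$ overlaps of largest modulus. The others contribute
at most $C\eps$ to $\sum m_\mu^4$, and there are at most $p^K$ choices of labels. So,
for a closed set $\Gamma$, the weight of $\{\bar m\in\Gamma\}$ under $e^{\beta NF}dx$
is at most $\exp N(\sup_\Gamma\Psi+C\eps)$, where
\begin{equation}\label{Psi}
\Psi(\bar m)=\psi(|\bar m|^2)+\frac{\beta u}4\sum\bar m_\mu^4
=\Psi_1(|\bar m|^2)-\frac{\beta u}4\Big(|\bar m|^4-\sum\bar m_\mu^4\Big).
\end{equation}
Define the $C$-Lipschitz functions
\[
d_*=|\bar m|-\sqrt{s_1^-},\qquad d_0=-d_*,\qquad
d_{\mu\pm}=\min\Big\{d_*,\ \pm m_\mu-\max_{\nu\ne\mu}|m_\nu|\Big\},
\]
and for each label $a$ put $f_a=\min\{1,(d_a)_+/\eps\}$. The gradient of $f_a$ is at
most $C/\eps$ and lives on the layer $0\le d_a\le\eps$.

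On the layers of $f_0$ and $f_*$, \eqref{Psi} gives $\Psi\le\Phi_1^-+C\eps$. On the
layer of $f_{\mu\pm}$ either the same holds, or $|\bar m|^2\ge s_1^-$ and the two
largest moduli differ by at most $\eps$. In the second case
$\sum\bar m_\mu^4\le|\bar m|^4/2+C\eps$, so
\[
\Psi\le\max_{s\ge s_1^-}\Psi_2(s)+C\eps\le\Phi^\dagger+C\eps .
\]

For the denominators, fix a small $\delta>0$ and introduce the disjoint retrieval
regions
\begin{equation}
B_{\mu\pm}=\Big\{x:\ \big|m_\mu\mp\sqrt{s_1^+}\big|<\delta,\ \
\max_{\nu\ne\mu}|m_\nu|<\delta\Big\}.
\end{equation}
On $B_{\mu\pm}$ we have $f_{\mu\pm}=f_*=1$, and its weight is at least
$e^{N(\Phi_1^+-o(1))}$. To see this, apply the large deviation lower bound to $m_\mu$
in an arbitrarily narrow window around $\pm\sqrt{s_1^+}$. Because $\psi$ is strictly
decreasing, the part where some other $|m_\nu|\ge\delta$ has an exponentially smaller
quadratic weight and can be removed. Then keep only the term $\mu$ of the quartic
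sum. In the same way, $f_0=1$ on a set of weight at least $e^{N(\Phi_0-o(1))}$.

The Rayleigh quotients of $f_{\mu\pm}$, $f_0$ and $f_*$ are therefore at most
$e^{-N(E-C\eps)}$, with $E=\Delta$, $\Phi_0-\Phi_1^-$ and $\Phi_1^+-\Phi_1^-$
respectively. In each of the families $\{f_{\mu\pm}\}$, $\{f_0,f_{\mu\pm}\}$ and
$\{f_0,f_*\}$ the functions are positive on disjoint sets. The min-max principle gives
\begin{equation}\label{lower}
E_{2p-1}\ge\Delta-o(1),\qquad E_{2p}\ge\min(\Delta,\Delta_0)-o(1),\qquad
E_1\ge\max(\Delta,\Delta_0)-o(1).
\end{equation}
For any $\Theta$ we also have $E_{2p+1}\ge-o(1)$. Indeed, the spherical harmonics of
degree at most two, multiplied by $e^{-\beta NF/2}$, span a space of dimension larger
than $2p+1$ on which the Rayleigh quotient is at most $CN$.

\paragraph{A Poincar\'e inequality.}
We must now exclude any other slow mode, including those that do not show in the
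overlaps. The tool is the following statement. If every eigenvalue of a symmetric
matrix $P$ has multiplicity at least four, then for every vector $v$ the probability
measure $\nu\propto e^{x^\top Px+v\cdot x}dx$ satisfies
\begin{equation}\label{PI}
\Var_\nu f\le\nu(|\nabla f|^2).
\end{equation}

To prove it, write the component of $x$ in the $l$-th eigenspace, of dimension $n_l$,
as $t_le_l+\varrho_l\omega_l$. Here $e_l$ is a unit vector parallel to the component
of $v$, and $\omega_l\perp e_l$ is a unit vector. The $\omega_l$ are uniform on spheres
of dimension $n_l-2\ge2$, independent of each other and of $(t,\varrho)$. In the
variables $t_l$ and $\zeta_l=t_l^2+\varrho_l^2$ the exponent is linear. So $(\zeta,t)$
has a density proportional to
\[
e^{\text{linear}}\prod_l(\zeta_l-t_l^2)^{(n_l-3)/2}
\quad\text{on the convex set}\quad\Big\{\sum_l\zeta_l=1,\ \zeta_l>t_l^2\Big\}.
\]
The Hessian of minus its logarithm is the quadratic form
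\[
\sum_l(n_l-3)\frac{2\,d\varrho_l^2+dt_l^2}{\varrho_l^2}\ \ge\ \sum_l(d\varrho_l^2+dt_l^2),
\]
and the right side is the metric of the sphere at fixed $\omega$. The Brascamp--Lieb
inequality \cite{BL} bounds the variance by the mean squared gradient, measured with
the inverse Hessian. Hence the variance over $(\zeta,t)$ is at most the mean square of
the part of $\nabla f$ in the $(t,\varrho)$ directions. The variance over $\omega_l$ is
at most the mean square of the part of $\nabla f$ along $\omega_l$'s sphere, because
that sphere has spectral gap $n_l-2\ge1$ and $\varrho_l\le1$. These parts are
orthogonal, so tensorization of the variance gives \eqref{PI}.

\paragraph{Decomposition of the Gibbs measure.}
We compare $\pi$ with a mixture of measures covered by \eqref{PI}. Mixtures of linearly
tilted measures are used in mean-field theory in \cite{EG}, and gaps are bounded through
overlapping components in \cite{MR}. What matters here is that polynomially many
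components suffice, although $p$ is extensive.

By convex duality,
\[
\frac u4\sum_\mu m_\mu^4=\max_h\,[h\cdot m-U(h)],\qquad
U(h)=\tfrac34u^{-1/3}\sum_\mu|h_\mu|^{4/3},
\]
with maximizer $h=um^3$. Let $\Omega$ be the set of fields with at most $K$ nonzero
entries and $|h|\le C_0$, for a large constant $C_0$. Let $\mathcal N$ be an
$\eps^2$-net of $\Omega$, of size polynomial in $N$. On $\Omega$, the function $U$ is
$CK^{1/3}$-Lipschitz. So restricting the maximum to $\mathcal N$ changes it by at most
$C\eps$.

Next, round each eigenvalue of $J$ to the nearest point of a fixed finite $\eps$-net of
the support of $\rho$. By (A), for large $N$ the resulting matrix $\widetilde J$ has all
multiplicities at least four, and $|\widetilde J-J+D|\le2\eps$. The probability measures
\[
\pi_h\propto e^{\beta N(x^\top\widetilde Jx/2+h\cdot m)}dx
\]
thus satisfy \eqref{PI}. Replacing the maximum over $\mathcal N$ by a sum and using
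\eqref{field}, we get, pointwise in $x$,
\begin{equation}\label{mix}
e^{\beta NF}dx=e^{O(\eps N)}\sum_{h\in\mathcal N}e^{N\Phi(h)}\pi_h(dx),\qquad
\Phi(h)=\varphi(|h|)-\beta U(h).
\end{equation}

This leads to a criterion. Choose $n$ fields, called anchors, and include them in
$\mathcal N$. Suppose that each $h\in\Omega$ is joined to an anchor by a path in $\Omega$
along which $\Phi\ge\Phi(h)-E$, where $E\ge0$. Then
\begin{equation}\label{anchor}
E_n\le E+C\eps\qquad\text{for large }N .
\end{equation}
Indeed, let $f$ satisfy the $n$ constraints $\pi_h(f)=0$ at the anchors, and write
$\mathcal E_h=\pi_h(|\nabla f|^2)$. If $|h-h'|\le3\eps^2$, then
$\pi_{h'}\le e^{C\eps N}\pi_h$, and \eqref{PI} gives
\[
(\pi_{h'}f-\pi_hf)^2\le\pi_{h'}\big((f-\pi_hf)^2\big)\le e^{C\eps N}\mathcal E_h .
\]
Discretize the path from $h\in\mathcal N$ and erase its loops. The result is a chain
$(h_i)$ of distinct net points that ends at an anchor, with steps at most $3\eps^2$ and
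$\Phi(h_i)\ge\Phi(h)-E-C\eps$. By \eqref{PI} and the Cauchy--Schwarz inequality,
\[
e^{N\Phi(h)}\pi_h(f^2)\le2|\mathcal N|\,e^{N(E+C\eps)}\sum_ie^{N\Phi(h_i)}\mathcal E_{h_i}.
\]
Summing over $h$ and using \eqref{mix} yields
$\pi(f^2)\le e^{N(E+C\eps)}\pi(|\nabla f|^2)$. The max-min principle now gives
\eqref{anchor}.

\paragraph{Paths.}
At fixed $|h|$, transfer the squares $h_\nu^2$ continuously to the entry of largest
modulus. This increases $\Phi$, because $t^{2/3}$ is strictly concave. So every field
ascends to a coordinate axis. On an axis, with $|h|=\tau=y\sqrt{S(y)}$, the derivative
\[
d\Phi/d\tau=\beta\big[\sqrt{S(y)}-(\tau/u)^{1/3}\big]
\]
has the sign of $uS-y$. If $\Theta\le1$, every field therefore ascends to $h=0$, and
\eqref{anchor} with this single anchor gives $E_1\le o(1)$.

Let $\Theta>1$. Along each half-axis $\Phi$ falls from $\Phi_0$ to $\Phi_1^-$, rises to
$\Phi_1^+$, and falls again. Every field thus ascends to one of $2p+1$ summits: the origin,
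of height $\Phi_0$, or one of $2p$ memories, of height $\Phi_1^+$. The origin is joined to
each memory by a path with $\Phi\ge\Phi_1^-$.

If $\Theta>2$, a field with exactly two nonzero entries, both of modulus
$((y_2^+)^3/u)^{1/2}$, has $\Phi=\Phi_2^+$. Since $y_1^-<y_2^+<y_1^+$, it ascends strictly
to either of the two corresponding memories. In all cases, then, any two memories are joined
by a path with $\Phi\ge\Phi^\dagger$, through the origin or through at most two such
mixtures. We also see that $\Delta,\Delta_0>0$.

It remains to apply \eqref{anchor}, recalling that $\Delta\le\Phi_1^+-\Phi_1^-$:
\begin{center}
\begin{tabular}{ll}
anchors & bound, up to $o(1)$\\ \hline
one highest summit & $E_1\le\max(\Delta,\Delta_0)$\\
the origin and one memory & $E_2\le\Delta$\\
all summits except one memory, or except the origin & $E_{2p}\le\min(\Delta,\Delta_0)$\\
all summits & $E_{2p+1}\le0$
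\end{tabular}
\end{center}
These bounds match \eqref{lower}. As $E_n$ is nonincreasing in $n$, we have proved our
second result.

\begin{theorem}\label{th2}
Let $\alpha,u,T>0$ and $E_n=-N^{-1}\ln\gamma_n$. The following limits hold almost surely.
If $\Theta\le1$, then $E_1\to0$. If $\Theta>1$, then the barriers \eqref{barriers} are
positive and
\begin{equation}
\begin{gathered}
E_1\to\max(\Delta,\Delta_0),\qquad\max_{2\le n\le2p-1}|E_n-\Delta|\to0,\\
E_{2p}\to\min(\Delta,\Delta_0),\qquad E_{2p+1}\to0 .
\end{gathered}
\end{equation}
\end{theorem}

The line $T_R$ of \cite{BNPV} is therefore the exact border between subexponential and
exponentially slow equilibration, and the spin-glass transition adds no exponential time
scale. As a check, integrating \eqref{mix} gives
$N^{-1}\ln\int e^{\beta NF}dx\to\max(\Phi_0,\Phi_1^+)$. Up to normalization, this is the
replica symmetric result of \cite{BNPV}.

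\paragraph{Lifetime of the memories.}
Let $\Theta>1$ and let $B_a$, $a=\mu\pm$, be a retrieval region. Start the dynamics from
$\pi$ conditioned on $B_a$, and let $P_a(t)$ be the probability of being in $B_a$ at time
$t$. Then for every $\kappa>0$, almost surely,
\begin{equation}\label{life}
\min_aP_a(t)\to1\quad\text{if }t\le e^{N(\Delta-\kappa)},\qquad
\frac1{2p}\sum_aP_a(t)\to0\quad\text{if }t\ge e^{N(\Delta+\kappa)} .
\end{equation}
To see this, write $P_a=\langle\chi_a,e^{t\mathcal L}\chi_a\rangle$, where $\chi_a$ is the
indicator of $B_a$ normalized in $L^2(\pi)$. On $[s_1^-,1)$ the function $\Psi_1$ has its
unique maximum at $s_1^+$. So \eqref{Psi} shows that $\Psi\le\Phi_1^+-c(\delta)$ on
$\{d_a\ge0\}\setminus B_a$, uniformly in $K$. For small $\eps$, the normalized $f_a$ thus
differs from $\chi_a$ by $o(1)$ in $L^2(\pi)$. The first limit follows from
$e^{t\mathcal L}\ge1+t\mathcal L$ and our bound on the Rayleigh quotient of $f_a$. For the
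second, the $\chi_a$ are orthonormal, so
$\sum_aP_a\le\sum_{n<2p}e^{-\gamma_nt}\le2+2pe^{-\gamma_2t}$.

The maximum in $\Phi^\dagger$ is a competition between two passes out of a memory. One leads
to the state without condensed patterns, the other through a two-pattern mixture to another
memory. Both occur. As $T\to0$, \eqref{zeroT} gives
\[
T\Phi_k^\pm\to\frac{1+\alpha}2+\frac14\Big(y_k^\pm+\frac{3\alpha}{y_k^\pm}\Big).
\]
In this limit the mixture is the easier pass exactly when $y_1^-y_2^+>3\alpha$. This holds as
$\alpha\to0$ and fails as $\alpha\to\alpha_2$. In terms of $w=\alpha/(y_1^-)^2$, equality
requires $54w^3-54w^2+9w-1=0$, which has a single real root, $w\approx0.825$. Hence at low
temperature the lifetime is set by the two-pattern saddle for
$\alpha<w(1-w)^2u^2\approx0.025\,u^2$, and by the one-pattern saddle from there up to
$4u^2/27$.

\section{Conclusions}

We have counted the minima, and the saddles of every fixed index, of the spherical Hopfield
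model with a quartic term. Below the critical capacity its attractors are the $p$ retrieval
states, their negatives and a single spin-glass pair. At positive temperature the Langevin
dynamics has $2p$ exponentially slow modes in the retrieval region and none outside it. The
memories live for a time $e^{N\Delta+o(N)}$ in the sense of \eqref{life}, with $\Delta$ given
by \eqref{barriers}. The results are the same for gaussian and binary patterns. We have not
treated the count at the threshold loads $\alpha_k$, nor the subexponential factors in the
relaxation times.

\end{document}
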